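\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{\varphi}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\title{A reconstruction theorem for all pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

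\begin{document}

\begin{abstract}
We show that an action of a torsion-free group on a bifoliated plane comes from a pseudo-Anosov flow on a closed $3$-manifold if and only if, for each of the two foliations, it is properly discontinuous and cocompact on pairs of distinct points of a common leaf. Nothing is assumed about orientations, prongs, transitivity or product regions. We determine exactly when one foliation suffices, give an equivalent condition that does not mention the foliations, and construct expansive flows in the noncompact case. As an application, we remove the transitivity and orientability hypotheses from a theorem of Mann and Taylor.
\end{abstract}
\maketitle

\section{Introduction}

The orbits of a pseudo-Anosov flow on a closed $3$-manifold $M$, lifted to the universal cover, form a plane \cite{Bar95,Fen94,FM01}. This \emph{orbit space} carries two transverse singular foliations and an action of $\pi_1(M)$. The reconstruction problem asks which group actions on bifoliated planes arise in this way.

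Barthelm\'e, Fenley and Mann \cite{BFM} answered this for actions that preserve an orientation along the leaves of one foliation, on planes without infinite product regions. The first hypothesis rules out prongs of odd order, and the second rules out suspension Anosov flows. Mann and Taylor \cite{MT} then allowed odd prongs, for transitive actions that preserve an orientation of the plane. Here we solve the problem with none of these hypotheses.

Pseudo-Anosov flows are understood in the topological sense of \cite{BM}, recalled in Section~\ref{sec_expansive}, and include Anosov flows. We make no claim about smoothness.

\subsection*{Statement of results}
A \emph{bifoliated plane} $(P,\cF_1,\cF_2)$ is a plane with two transverse foliations. We allow a closed discrete set of $k$-prong singularities, $k\geq3$, no two on the same leaf. Groups act by homeomorphisms preserving each foliation. We say that an action of $G$ \emph{comes from} a flow on $M$ if there is an isomorphism $\pi_1(M)\cong G$ and an equivariant homeomorphism from the orbit space to $P$ taking the stable and unstable foliations to $\cF_1$ and $\cF_2$.

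\begin{definition}
For $i=1,2$, the \emph{space of pairs} of $\cF_i$ is the subspace
\[ W_i=\{(x,y)\in P\times P \mid y\in\cF_i(x),\ y\neq x\}. \]
\end{definition}

When $P$ is nonsingular, $W_1$ consists of two copies of the space $W_1^>$ of \cite{BFM}. When $P$ has singularities, $W_1$ is not a manifold, and we do not modify it to make it one.

An \emph{$\cF_1$-infinite product region} is a properly embedded copy of $[0,\infty)\times[0,1]$ whose rays $[0,\infty)\times\{u\}$ lie in leaves of $\cF_1$ and whose segments $\{t\}\times[0,1]$ lie in leaves of $\cF_2$. A point of $P$ is \emph{wandering} if it has a neighborhood $U$ such that $gU\cap U=\emptyset$ for all but finitely many $g\in G$. We need one more notion.

\begin{definition}
The action of $G$ is \emph{spreading} if, for every nonempty open set $U\subset P$ and every compact set $K\subset P$, only finitely many $g\in G$ satisfy $gU\subset K$.
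\end{definition}

\begin{theorem}\label{thm_main}
Let $G$ be a torsion-free group acting on a bifoliated plane. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} The action comes from a pseudo-Anosov flow on a closed $3$-manifold.
\item\label{m2} $G$ acts properly discontinuously on $W_1$ and $W_2$, and cocompactly on $W_1$.
\item\label{m3} $G$ acts properly discontinuously and cocompactly on $W_1$, and no $\cF_1$-infinite product region consists entirely of wandering points.
\item\label{m4} The action is spreading and $G$ has cohomological dimension at least $3$.
\end{enumerate}
When they hold, $G$ also acts cocompactly on $W_2$.
\end{theorem}

The equivalence of \ref{m1} and \ref{m3} extends \cite[Theorems 1.3, 1.4 and 1.7]{BFM}. It has no hypothesis on orientations or on stabilizers of singular points, and it weakens the absence of product regions to a condition that is necessary as well as sufficient. This last condition cannot be dropped (Example~\ref{ex_blowup}). It is automatic when $G$ has a dense orbit, since then no point wanders. Thus:

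\begin{corollary}
An action of a torsion-free group on a bifoliated plane comes from a transitive pseudo-Anosov flow on a closed $3$-manifold if and only if it has a dense orbit and is properly discontinuous and cocompact on $W_1$.
\end{corollary}

The main step is the construction of a $3$-manifold, which needs only proper discontinuity.

\begin{theorem}\label{thm_flow}
Let $G$ be any group acting on a bifoliated plane, properly discontinuously on $W_1$. Then the action on $P$ lifts to a properly discontinuous action on $P\times\R$ commuting with the flow $\flow^s(x,t)=(x,t+s)$. The lifted action is cocompact if and only if the action on $W_1$ is.
\end{theorem}

If $G$ is torsion-free, then $M=(P\times\R)/G$ is an aspherical $3$-manifold with fundamental group $G$, carrying a flow with orbit space $P$. The next result applies whether or not $M$ is compact.

\begin{theorem}\label{thm_expansive}
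A spreading action of a torsion-free group is properly discontinuous on $W_1$ and $W_2$, and the resulting flow on $M$ is expansive. If $M$ is compact, this flow is pseudo-Anosov and the action comes from it.
\end{theorem}

\subsection*{Conditions for spreading}
The spreading property follows from each of the kinds of hypothesis used in earlier work. The terms in \ref{s3} and in Corollary~\ref{cor_MT} are recalled in Section~\ref{sec_closing}.

\begin{theorem}\label{thm_conditions}
An action of a group $G$ on a bifoliated plane is spreading in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item\label{s1} $G$ acts properly discontinuously on $W_1$, and $P$ has no $\cF_1$-infinite product region.
\item\label{s2} $G$ acts properly discontinuously on $W_1$ and $W_2$, and cocompactly on $W_1$.
\item\label{s3} The action has the closing property and uniformly hyperbolic fixed points.
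\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm_expansive}, this extends the noncompact results \cite[Theorem 1.5 and Corollary 1.11]{BFM} to actions with no invariant orientation. We also obtain the following.

\begin{corollary}\label{cor_MT}
If an action of a torsion-free group on a bifoliated plane has the closing property, uniformly hyperbolic fixed points and the finite rectangle condition, then it comes from a pseudo-Anosov flow on a closed $3$-manifold.
\end{corollary}

\subsection*{Relation to earlier work}
The use of pairs of points on a leaf is due to \cite{BFM} and, independently, to Baik, Wu and Zhao \cite{BWZ}. It generalizes Thurston's extended convergence groups \cite{Thu97}. Mann and Taylor \cite[Theorems 1.1 and 1.2]{MT} prove Corollary~\ref{cor_MT} and its converse for planes without $\cF_1$-infinite product regions, provided that the action either preserves leafwise orientations, or is transitive and preserves an orientation of $P$. In the second case they use branched covers and veering triangulations, and they note that these tools should also apply to nonorientable manifolds. B\'eguin and Iakovoglou \cite{BI} characterize Anosov flows on orientable manifolds by invariant Markovian families of rectangles, and announce a singular version. None of these theorems covers nontransitive flows with odd prongs.

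In \cite{BFM} the space of pairs is itself made into the universal cover of $M$, which is why an orientation is needed. We use it only to distinguish the future from the past, and recover time as a cocycle $G\times P\to\R$. Describing a flow by a cocycle is familiar from the flow spaces of hyperbolic groups \cite{Min05} and from Nekrashevych's Smale quasi-flows \cite{Nek}. Our formula for the cocycle is a weighted version of the classical homomorphism $g\mapsto|gA\sm A|-|A\sm gA|$ attached to an almost invariant set $A$.

\subsection*{Outline}
Section~\ref{sec_pairs} restates proper discontinuity on $W_i$ in terms of sequences. Theorem~\ref{thm_flow} is proved in Section~\ref{sec_flow} and Theorem~\ref{thm_conditions} in Section~\ref{sec_spreading}. Section~\ref{sec_expansive} proves Theorem~\ref{thm_expansive} and Corollary~\ref{cor_MT}, and checks our conditions for pseudo-Anosov flows. Section~\ref{sec_product} treats product regions and completes the proof of Theorem~\ref{thm_main}.

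\section{Pairs of points and divergent sequences}\label{sec_pairs}

Fix a Euclidean metric $d$ on $P$, and let $K_j$ be the closed ball of radius $j$ about a base point. We call the leaves of $\cF_1$ \emph{horizontal} and those of $\cF_2$ \emph{vertical}, and we shorten ``properly discontinuous'' to \emph{proper}. We use two standard facts (see \cite{BM}). Each leaf is a properly embedded line, or a union of properly embedded rays, its \emph{arms}, issuing from a singular point. A horizontal leaf and a vertical leaf meet at most once.

\subsection{Rectangles and boxes}
A \emph{rectangle} is the image of an embedding of $[0,1]^2$ taking horizontal and vertical segments into horizontal and vertical leaves. It may have singular points on its boundary. Because leaves cross at most once, two rectangles that meet do so in a product of two possibly degenerate intervals, in the coordinates of either one. For the same reason, two rectangles that share a vertical side and lie on the same side of it are nested.

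A \emph{box} is either a rectangle without singular points, or a neighborhood of a $k$-prong $p$ containing no other singular point and made of $2k$ rectangles with a corner at $p$, consecutive ones sharing a side. These rectangles are its \emph{quadrants}. Every compact connected subset of a leaf has a basis of neighborhoods that are boxes. The union of two consecutive quadrants is a rectangle. Every rectangle in the box lies in such a union, because its interior avoids $p$ and so cannot meet both $\cF_1(p)$ and $\cF_2(p)$.

A \emph{plaque} of a box or rectangle is its intersection with a leaf. The \emph{central} plaques of a box are those through the singular point, or through a chosen interior point if there is none. Sliding along horizontal leaves retracts the box continuously onto its central vertical plaque, with connected fibers. Since leaves cross at most once, the fibers are exactly the horizontal plaques. So plaques are connected, and lying on a common horizontal leaf is a closed condition on pairs of points of a box. The same holds for vertical leaves.

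For $x,y$ on a common leaf, let $[x,y]$ be the arc joining them in that leaf and put $|x,y|=\diam[x,y]$. This is a metric on each leaf. Let $\overline W_i$ be the union of $W_i$ and the diagonal.

\begin{lemma}\label{lem_pairs}
The function $|\cdot,\cdot|$ is continuous on $\overline W_i$, and $\{(x,y)\in\overline W_i \mid x\in K_j,\ |x,y|\leq r\}$ is compact for all $j$ and $r$. Given $j$ and $\eta>0$, every leaf arc in $K_j$ can be cut into a uniformly bounded number of arcs of diameter at most $\eta$.
\end{lemma}

\begin{proof}
Suppose $(x_n,y_n)\to(x,y)$ in $\overline W_i$. Since plaques are connected, any box that is a neighborhood of $[x,y]$ contains $[x_n,y_n]$ for large $n$. So every Hausdorff limit of these arcs is a connected subset of $[x,y]$ containing $x$ and $y$, and equals $[x,y]$. This gives continuity.

Cover a given ball by the interiors of $N$ boxes of diameter at most $\eta$. A leaf arc meets each box in a connected set, so a leaf arc in the ball is a concatenation of at most $N$ arcs, each lying in a box. Given a sequence of such arcs, pass to a subsequence along which the list of boxes is constant and the division points converge. Consecutive limit points lie on a common leaf, and hence so do the limits of the endpoints. This gives compactness.
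\end{proof}

Thus $W_i$ is locally compact and $\sigma$-compact, and a subset is relatively compact exactly when $x$ is bounded and $|x,y|$ is bounded away from $0$ and $\infty$ on it. In particular, a group acting properly on $W_i$ is countable. We record two more elementary facts.

\begin{observation}\label{obs_sub}
Suppose $g_1,g_2,\ldots\in G$ all map a rectangle $R$ into a finite union of rectangles $S_1\cup\dots\cup S_N$. Then, along a subsequence, they map a fixed subrectangle of $R$ into a fixed $S_j$.
\end{observation}

\begin{proof}
In the coordinates of $R$, the sets $R\cap g_n^{-1}S_j$ are products of intervals covering the unit square. One of them has area, and hence both side lengths, at least $1/N$. Pass to a subsequence along which its index is constant and its corners converge.
\end{proof}

\begin{observation}\label{obs_strip}
Suppose $f\colon[0,\infty)\times[0,1]\to P$ parametrizes a rectangle on each $[0,T]\times[0,1]$, and that each horizontal ray has unbounded image. Then the image of $f$ is an $\cF_1$-infinite product region.
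\end{observation}

\begin{proof}
An unbounded injective ray in a leaf is proper. If $f$ were not proper, there would be points $v_n=f(t_n,u_n)$ with $t_n\to\infty$, all in one rectangle $S$. Then $f(t_n,u_1)=\cF_2(v_n)\cap\cF_1(v_1)$ would lie in $S$ for all $n$, a contradiction.
\end{proof}

\subsection{Contraction and expansion}
We write $g_n\to\infty$ if the sequence $g_n$ leaves every finite subset of $G$.

\begin{definition}
A sequence $(g_n,x_n)$ in $G\times P$ is \emph{divergent} if $g_n\to\infty$ while $x_n$ and $g_nx_n$ stay bounded. It \emph{contracts} $\cF_i$ if $|g_nx_n,g_ny_n|\to0$ whenever $y_n\in\cF_i(x_n)$ and $|x_n,y_n|$ is bounded. It \emph{expands} $\cF_i$ if its \emph{inverse} $(g_n^{-1},g_nx_n)$ contracts $\cF_i$.
\end{definition}

These two properties are mutually exclusive. They pass to subsequences, and are unaffected by composing on either side with elements of a finite set. The next lemma is modeled on the two definitions of a convergence group \cite{GM87}.

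\begin{lemma}\label{lem_dichotomy}
$G$ acts properly on $W_i$ if and only if every divergent sequence has a subsequence that contracts or expands $\cF_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_pairs}, the action fails to be proper exactly when there are a divergent sequence $(g_n,x_n)$ and points $y_n\in\cF_i(x_n)$ with both $|x_n,y_n|$ and $|g_nx_n,g_ny_n|$ bounded away from $0$ and $\infty$. No subsequence of such a sequence contracts or expands.

Conversely, suppose no subsequence of a divergent sequence $(g_n,x_n)$ contracts or expands. Passing twice to a subsequence and then shortening arcs, we find $0<\eps\leq r$ and $y_n,z_n\in\cF_i(x_n)$ with
\[ |x_n,y_n|\leq r,\quad |g_nx_n,g_ny_n|=\eps,\qquad |x_n,z_n|=\eps,\quad |g_nx_n,g_nz_n|\leq r. \]
If $|x_n,y_n|\geq\eps/2$, select the pair $(x_n,y_n)$. Otherwise, if $|g_nx_n,g_nz_n|\geq\eps/2$, select $(x_n,z_n)$. If neither holds, select $(y_n,z_n)$. By the triangle inequality, $|\cdot,\cdot|$ takes values in $[\eps/2,2r]$ on the selected pair and on its image under $g_n$. So the action is not proper.
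\end{proof}

In particular, if the action on $W_i$ is proper, a divergent sequence with no expanding subsequence contracts. The two behaviors can be told apart by a continuous function.

\begin{lemma}\label{lem_chi}
If $G$ acts properly on $W_i$, there is a continuous $\chi\colon G\times P\to[0,1]$ satisfying $\chi(g^{-1},gx)=1-\chi(g,x)$ which is eventually $1$ along every divergent sequence contracting $\cF_i$, and eventually $0$ along every one expanding $\cF_i$.
\end{lemma}

\begin{proof}
Let $\iota(g,x)=(g^{-1},gx)$. Let $C$ be the set of $(g,x)$ such that some $y\in\cF_i(x)$ has $|x,y|=1$ and $|gx,gy|\leq1$. It is closed by Lemma~\ref{lem_pairs}. A contracting sequence is eventually in $C$ and an expanding one is eventually outside $C$. So $C\cap\iota C$ contains no divergent sequence. Neither does its open, $\iota$-invariant neighborhood
\[ Z=\{(g,x)\mid d(x,x')<1\text{ and }d(gx,gx')<1\text{ for some }(g,x')\in C\cap\iota C\}. \]
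By Urysohn's lemma there is a continuous $\chi_0\colon G\times P\to[0,1]$ equal to $1$ on $C\sm Z$ and to $0$ on $\iota C\sm Z$. Take $\chi=\frac12(\chi_0+1-\chi_0\circ\iota)$.
\end{proof}

\begin{corollary}\label{cor_connected}
Suppose $G$ acts properly on $W_i$. Let $g_n\to\infty$, and let $X_n$ be connected sets with $\bigcup X_n$ and $\bigcup g_nX_n$ bounded. If $(g_n,x_n)$ contracts $\cF_i$ for one choice of points $x_n\in X_n$, then it does so for every choice.
\end{corollary}

\begin{proof}
No divergent sequence lies in $\{0<\chi<1\}$. So for large $n$ the function $\chi(g_n,\cdot)$ takes only the values $0$ and $1$ on $X_n$, and is therefore identically $1$ there. Hence no choice of points has an expanding subsequence.
\end{proof}

\section{Constructing the flow: proof of Theorem \ref{thm_flow}}\label{sec_flow}

A \emph{cocycle} is a continuous map $c\colon G\times P\to\R$ with $c(gh,x)=c(g,hx)+c(h,x)$. The lifts of the action to $P\times\R$ that commute with $\flow$ are exactly those of the form
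\begin{equation}\label{eq_action}
g(x,t)=(gx,\,t-c(g,x))
\end{equation}
for a cocycle $c$. Such a lift is proper if and only if $|c|\to\infty$ along every divergent sequence.

In this section we assume that $G$ acts properly on $W_1$, and contraction and expansion refer to $\cF_1$. Call a cocycle \emph{adapted} if it tends to $+\infty$ along every contracting sequence. Since $c(g^{-1},gx)=-c(g,x)$, Lemma~\ref{lem_dichotomy} shows that an adapted cocycle defines a proper action, and that a divergent sequence contracts if and only if $c\to+\infty$ along it. So the first assertion of Theorem~\ref{thm_flow} follows from the next result.

\begin{proposition}\label{prop_cocycle}
There is an adapted cocycle.
\end{proposition}

\subsection{The cocycle}
Let $\chi$ be given by Lemma~\ref{lem_chi}. We think of $\chi(g,x)=1$ as saying that $g$ lies in the future of the identity along the orbit $x$. The time from the identity to $h$ will be a weighted count of the elements $g$ lying between them. These are detected by
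\[ \Delta(g,h,x)=\chi(g,x)-\chi(gh^{-1},hx). \]

\begin{lemma}\label{lem_finite}
Given a compact set $K\subset P$ and a finite set $F\subset G$, there is a finite set $A\subset G$ such that $g,h\in A$ whenever $x,gx,hx\in K$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $h\in F$ and $\Delta(g,h,x)\neq0$;
\item $\chi(h,x)>0$ and $\Delta(g,h,x)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $h$ and suppose $g_n\to\infty$ with $x_n,g_nx_n\in K$. Along a subsequence $(g_n,x_n)$ contracts or expands, and $(g_nh^{-1},hx_n)$ does the same. So $\Delta(g_n,h,x_n)=0$ for large $n$ in this subsequence.

Now suppose that $(g_n,h_n,x_n)$ satisfy (ii), with $x_n,g_nx_n,h_nx_n\in K$ and the pairs $(g_n,h_n)$ distinct. Put $k_n=g_nh_n^{-1}$. Then
\[ \chi(h_n,x_n)>0,\qquad \chi(k_n,h_nx_n)>0,\qquad \chi(g_n,x_n)<1. \]
Along a subsequence, each of $h_n$ and $k_n$ is constant or tends to infinity, and they are not both constant. By the first two inequalities, whichever of $(h_n,x_n)$ and $(k_n,h_nx_n)$ is divergent contracts. So $g_n=k_nh_n$ takes horizontal arcs of bounded diameter at $x_n$ to arcs whose diameters tend to $0$. Thus $(g_n,x_n)$ is divergent and contracts, contrary to the third inequality.
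\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cocycle}]
Exhaust $G$ by nonempty finite sets $F_1\subset F_2\subset\cdots$. Let $A_j\supset F_j$ be given by Lemma~\ref{lem_finite} for $K_j$ and $F_j$, chosen to increase with $j$. Choose a continuous $w\colon P\to(0,1]$ such that $w\leq2^{-j}/|A_j|$ outside $K_{j-1}$ for all $j\geq2$. Then, for every $x\in P$ and $m\geq1$,
\begin{equation}\label{eq_tail}
\sum_{j>m}\ \sum_{g\in A_j,\ gx\notin K_{j-1}}w(gx)\leq2^{-m}.
\end{equation}

\emph{Step 1: a first cocycle.} Define
\[ c_0(h,x)=\sum_{g\in G}w(gx)\,\Delta(g,h,x). \]
Suppose $h\in F_m$ and $x,hx\in K_m$. If $g\notin A_m$ gives a nonzero term, then Lemma~\ref{lem_finite}(i) shows that $gx\in K_j\sm K_{j-1}$ for some $j>m$, and that $g\in A_j$. By \eqref{eq_tail}, the absolute values of these terms add up to at most $2^{-m}$. So the series converges absolutely and locally uniformly, and $c_0$ is continuous. The cocycle identity follows from
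\[ \Delta(g,h'h,x)=\Delta(g,h,x)+\Delta(gh^{-1},h',hx). \]
The same reasoning with Lemma~\ref{lem_finite}(ii) gives the following.
\begin{itemize}
\item[$(*)$] If $x,hx\in K_m$, $\chi(h,x)>0$ and $h\notin A_m$, then the negative terms of $c_0(h,x)$ add up to at least $-2^{-m}$.
\end{itemize}

\emph{Step 2: an invariant open set.} Define functions $P\to(0,\infty]$ by
\[ a(x)=\sum_g w(gx)\bigl(1-\chi(g,x)\bigr),\qquad b(x)=\sum_g w(gx)\chi(g,x). \]
They are lower semicontinuous, and positive because $\chi(1,x)=\frac12$. Reindexing the sums gives $b(hx)=b(x)-c_0(h,x)$ and $a(hx)=a(x)+c_0(h,x)$. Therefore
\[ E=\{(x,t)\mid -a(x)<t<b(x)\} \]
is an open neighborhood of $P\times\{0\}$, invariant under the action \eqref{eq_action} defined by $c_0$.

\emph{Step 3: the action on $E$ is proper.} Let $(h_n,x_n)$ be a contracting sequence with $x_n\to x$ and $y_n:=h_nx_n\to y$. We claim that
\begin{equation}\label{eq_liminf}
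\liminf_{n\to\infty}c_0(h_n,x_n)\geq b(x)+a(y).
\end{equation}
By $(*)$, the sum of the negative terms of $c_0(h_n,x_n)$ tends to $0$. Fix a finite set $S\subset G$. For large $n$ it is disjoint from $Sh_n$. For $g\in S$ the sequence $(gh_n^{-1},y_n)$ expands, so the term indexed by $g$ eventually equals $w(gx_n)\chi(g,x_n)$. The sequence $(gh_n,x_n)$ contracts, so the term indexed by $gh_n$ eventually equals $w(gy_n)(1-\chi(g,y_n))$. The lower limit is therefore at least
\[ \sum_{g\in S}w(gx)\chi(g,x)+\sum_{g\in S}w(gy)\bigl(1-\chi(g,y)\bigr). \]
Letting $S$ exhaust $G$ proves \eqref{eq_liminf}.

If the action on $E$ were not proper, there would be $h_n\to\infty$ and $(x_n,t_n)\to(x,t)\in E$ with $h_n(x_n,t_n)\to(y,s)\in E$. After passing to a subsequence and possibly to inverses, $(h_n,x_n)$ contracts. But $c_0(h_n,x_n)\to t-s<b(x)+a(y)$, contradicting \eqref{eq_liminf}.

\emph{Step 4: a time change.} The function $r(x,t)=\min\{1,\,b(x)-t,\,t+a(x)\}$ on $E$ is positive, lower semicontinuous and $G$-invariant. By Step 3 the space $E/G$ is paracompact, so a partition of unity gives a continuous $G$-invariant function $f\geq1/r$ on $E$. The integral of $1/r$ diverges at both ends of each interval $(-a(x),b(x))$. Hence
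\[ (x,t)\longmapsto\Bigl(x,\int_0^tf(x,u)\,du\Bigr) \]
is a homeomorphism $E\to P\times\R$. As $f$ is invariant, it conjugates the action on $E$ to a proper action of the form \eqref{eq_action}, for some cocycle $c$. It fixes $P\times\{0\}$ and preserves the order on each line, so $c$ and $c_0$ have the same sign everywhere. Along a contracting sequence, $c_0$ is eventually positive by \eqref{eq_liminf}, and $|c|\to\infty$ by properness. So $c$ is adapted.
\end{proof}

\subsection{Compactness}
Let $c$ be any adapted cocycle. The following completes the proof of Theorem~\ref{thm_flow}.

\begin{proposition}\label{prop_compact}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ acts cocompactly on $W_1$.
\item $G$ acts cocompactly on $P\times\R$.
\item There are a compact set $K\subset P$ and a finite set $F\subset G$ such that each $x\in P$ admits a sequence $(g_k)_{k\in\Z}$ with $g_kx\in K$, $g_{k+1}g_k^{-1}\in F$, and $c(g_k,x)\to\pm\infty$ as $k\to\pm\infty$.
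\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and take a compact $Q\subset W_1$ whose interior meets every orbit. Along a horizontal ray from $x$, choose points $y_k$, tending to $x$ as $k\to-\infty$ and to infinity as $k\to+\infty$, so closely spaced that some $g_k$ takes both $(x,y_k)$ and $(x,y_{k+1})$ into $Q$. Then $g_{k+1}g_k^{-1}$ lies in the finite set $\{g\mid gQ\cap Q\neq\emptyset\}$. As $|g_kx,g_ky_k|$ is bounded away from $0$ and $\infty$, the sequence $(g_k,x)$ contracts as $k\to+\infty$ and expands as $k\to-\infty$. This gives (iii). If instead (ii) holds, we get (iii) by choosing $g_k$ to take $(x,k)$ into a fixed compact set.

Assume (iii). The increments $c(g_{k+1},x)-c(g_k,x)=c(g_{k+1}g_k^{-1},g_kx)$ are bounded by a constant $C$ independent of $x$. So each $(x,t)$ is taken into $K\times[-C,C]$ by some $g_k$, proving (ii). For $(x,y)\in W_1$, the number $|g_kx,g_ky|$ tends to $0$ as $k\to+\infty$ and to $\infty$ as $k\to-\infty$. Choose $k$ with $|g_kx,g_ky|\geq1>|g_{k+1}x,g_{k+1}y|$. Since $F$ is finite, $|g_kx,g_ky|$ has an upper bound independent of $(x,y)$. This proves (i).
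\end{proof}

An \emph{itinerary} at $x$ is a sequence $(g_k)_{k\geq0}$ such that $g_{k+1}g_k^{-1}$ takes finitely many values and $(g_k,x)$ is divergent and contracts. In the cocompact case every point has one.

\begin{lemma}\label{lem_compare}
Let $X\subset P$ be compact and connected, and let $(g_k)$ be an itinerary at a point of $X$ with $\bigcup g_kX$ bounded. If $(h_n,x_n)$ contracts and $x_n\in X$, then $h_n=f_ng_{k_n}$, where $k_n\to\infty$ and $f_n$ takes finitely many values.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor_connected}, $c(g_k,x)\to+\infty$ for every $x\in X$. The initial terms and the increments of these sequences are uniformly bounded. So we can choose $k_n$ with $c(h_n,x_n)-c(g_{k_n},x_n)$ bounded. This difference is $c(f_n,g_{k_n}x_n)$, where $f_n=h_ng_{k_n}^{-1}$. By properness $f_n$ takes finitely many values, and then $k_n\to\infty$ because $h_n\to\infty$.
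\end{proof}

\section{Spreading actions: proof of Theorem \ref{thm_conditions}}\label{sec_spreading}

We first show that the spreading property is a form of hyperbolicity.

\begin{proposition}\label{prop_saddle}
An action is spreading if and only if every divergent sequence has a subsequence that contracts one foliation and expands the other. In particular, a spreading action is proper on $W_1$ and $W_2$.
\end{proposition}

\begin{lemma}\label{lem_collapse}
Suppose $G$ acts properly on $W_1$ and $W_2$, and $(g_n,x_n)$ contracts both foliations. Then $d(g_nx_n,g_nz_n)\to0$ for every bounded sequence $z_n$.
\end{lemma}

\begin{proof}
Two points of a box are joined by three leaf arcs in the box. So $x_n$ is joined to $z_n$ by a chain of boundedly many leaf arcs in a fixed compact set. The diameter of the image of the first arc tends to $0$. By Corollary~\ref{cor_connected}, the sequence $g_n$ based at the far end of that arc again contracts both foliations. Continue along the chain.
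\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_saddle}]
If distinct elements $g_n$ map a neighborhood of $u$ into a compact set, then no subsequence of $(g_n,u)$ expands either foliation. This proves one implication.

Assume that the action is spreading. It suffices to prove properness on $W_1$, the case of $W_2$ being symmetric. Indeed, Lemma~\ref{lem_dichotomy} then applies to both foliations, and by Lemma~\ref{lem_collapse} neither a divergent sequence nor its inverse can contract both. So suppose that $g_n\to\infty$, $(x_n,x_n')\to(x,x')$ and $g_n(x_n,x_n')\to(y,y')$ in $W_1$. Put $I_n=[x_n,x_n']$. After passing to a subsequence we are in one of two cases.

\emph{Case 1: no $I_n$ has a singular point in its interior.} Take boxes $B$ and $B'$ that are neighborhoods of $[x,x']$ and $[y,y']$. For large $n$, the arc $I_n$ is a horizontal side of a rectangle in $B$ that reaches $\partial B$. (If $B$ is singular, $I_n$ lies in two quadrants sharing a vertical side, and we move away from the singular horizontal leaf.) Inside this rectangle, grow a rectangle $R_n$ from $I_n$ until the first moment when $R_n$ meets $\partial B$ or $g_nR_n$ meets $\partial B'$. Passing to a subsequence and possibly to inverses, we may assume that $R_n\subset B$ meets $\partial B$ and that $g_nR_n\subset B'$.

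Then $R_n$ has a horizontal and a vertical plaque whose diameters are bounded below. Each $R_n$ lies in one of finitely many fixed rectangles, so along a subsequence the $R_n$ contain a common nonempty open set. This contradicts the spreading property. The same argument applies to vertical arcs.

\emph{Case 2: every $I_n$ has a singular point in its interior.} Singular points are closed and discrete. So, after passing to a subsequence and composing with a fixed element, we may assume that this point $p$ is independent of $n$, and that each $g_n$ fixes $p$ and preserves all its arms.

By Case 1, $g_n$ cannot take a relatively compact sequence in an open arm to a relatively compact sequence. Since $g_n$ is monotone on arms, we may pass to a subsequence such that, on each arm, either $g_n$ or $g_n^{-1}$ converges to $p$ uniformly on compact sets. Adjacent horizontal and vertical arms are of opposite kinds, since otherwise infinitely many elements would map a quadrant into itself. So all horizontal arms are of the same kind. This is impossible, as the diameters of $I_n$ and $g_nI_n$ are both bounded away from $0$ and $\infty$.
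\end{proof}

\subsection{Proper actions on pairs}

\begin{proof}[Proof of Theorem \ref{thm_conditions}\ref{s1}]
Suppose the action is not spreading. By Observation~\ref{obs_sub} there are rectangles $R,S$ and distinct elements $g_n$ with $g_nR\subset S$. We may take $R$ without singular points. Let $J$ be a vertical plaque of $R$. For each $u\in J$, no subsequence of $(g_n,u)$ expands $\cF_1$, so $(g_n,u)$ contracts $\cF_1$.

The arc $g_nJ$ is a vertical side of a subrectangle $S_n\subset S$ whose width, in the coordinates of $S$, is at least $\frac12$. The horizontal plaques of the $S_n$ have diameters bounded below. Hence, for each $u\in J$, the diameter of the horizontal plaque of $g_n^{-1}S_n$ through $u$ tends to infinity. Along a subsequence the rectangles $g_n^{-1}S_n$ lie on the same side of $J$, and so are nested. By Observation~\ref{obs_strip} their union is an $\cF_1$-infinite product region.
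\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conditions}\ref{s2}]
Suppose distinct elements $h_n$ map a neighborhood of $u$ into a compact set. Then $(h_n,u)$ contracts both foliations. By Lemma~\ref{lem_collapse}, a subsequence of $h_n$ converges to a constant map uniformly on compact sets. So some $\gamma=h_n$ maps a closed disc into its interior. It has infinite order and fixes a point $p$ of that interior. The same reasoning, applied to $(\gamma^k,p)$, shows that this sequence contracts both foliations and that $\gamma^k\to p$ uniformly on compact sets.

Let $x\in P$, and take $K$ and $(g_k)$ as in Proposition~\ref{prop_compact}(iii). The sequence $(g_{-k}^{-1},g_{-k}x)$ contracts $\cF_1$ as $k\to+\infty$. Apply Lemma~\ref{lem_compare} to the itinerary $(\gamma^k)$ and a disc containing $K$ and $p$. Along a subsequence we get $g_{-k}^{-1}=f\gamma^{m_k}$ with $f$ fixed and $m_k\to\infty$. Thus $x=f\gamma^{m_k}(g_{-k}x)\to fp$. So $P=Gp$, which is absurd because $G$ is countable.
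\end{proof}

\subsection{The closing property}\label{sec_closing}
We use the definitions of \cite[Section 2]{MT}; the first two are variants of those in \cite{BFM}. Write $\cF_i(R)$ for the union of the leaves of $\cF_i$ meeting $R$. A rectangle $R'$ is \emph{above} $R$, and $R$ is \emph{below} $R'$, if $\cF_2(R')\subsetneq\cF_2(R)$ and $\cF_1(R)\subsetneq\cF_1(R')$.

\begin{itemize}[leftmargin=*]
\item \emph{Closing property.} Each neighborhood $U$ of a point $z$ contains a neighborhood $V$ of $z$ as follows. If $z$ is nonsingular and $gV\cap V\neq\emptyset$, then $g$ fixes a point of $U$. If $z$ is singular and $gC\cap C\neq\emptyset$ for a component $C$ of $V\sm(\cF_1(z)\cup\cF_2(z))$, then $g$ fixes $z$, or a point of $U$ in the open quadrant containing $C$ or in an adjacent one.
\item \emph{Uniformly hyperbolic fixed points.} A nontrivial element with a fixed point is a topological contraction on one leaf through it and an expansion on the other. Moreover, if $R$ is a rectangle and $g_{n+1}R$ is above (resp.\ below) $g_nR$ for all $n$, then $\bigcap\cF_2(g_nR)$ (resp.\ $\bigcap\cF_1(g_nR)$) is a single leaf.
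\item \emph{Finite rectangle condition.} There is a finite family of rectangles whose translates cover $P$, such that each member $R$ is covered by finitely many translates of members that are above $R$, and also by finitely many that are below $R$.
\end{itemize}

As in \cite[Section 4]{BFM}, we apply the closing property to the elements $g_mg_n^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm_conditions}\ref{s3}]
Suppose the action is not spreading. By Observation~\ref{obs_sub} there are distinct $g_n$ and rectangles $R,S$ with $g_nR\subset S$, where $S$ is a nonsingular box or a quadrant. Fix $u\in\Int R$. Passing to a subsequence, assume that $g_nu\to z$, and that the maps $g_n\colon R\to S$ all have the same effect on the orientations of the two coordinates. The element $h_{mn}=g_mg_n^{-1}$ takes $g_nu$ to $g_mu$, and these points lie in $\Int S$.

If $z$ is nonsingular, enlarge $S$ to a rectangle $U$ with $z$ in its interior. For large $m>n$, the element $h_{mn}$ fixes an interior point of $U$. If $z$ is singular, it is the corner of the quadrant $S$. By the closing property and Ramsey's theorem, we may then assume one of two things. Either every $h_{mn}$ with $m>n$ fixes $z$, and we put $U=S$; or every one fixes an interior point of the union $U$ of $S$ with a fixed adjacent quadrant.

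In all cases $h_{mn}$ has a fixed point in $U$, and it maps the subrectangle $U\cap h_{mn}^{-1}U\supset g_nR$ into $U$ preserving both orientations. By hyperbolicity, it maps one plaque of $U$ through the fixed point strictly into itself, and its inverse does so for the other plaque. So $h_{mn}U$ is above or below $U$. Equivalently, $g_n^{-1}U$ is above or below $g_m^{-1}U$. By Ramsey's theorem the rectangles $g_n^{-1}U$ have a subsequence that is monotone for this relation. They all contain $R$, which contradicts uniform hyperbolicity.
\end{proof}

\section{Expansivity and the converse}\label{sec_expansive}

A \emph{reparametrization} is an increasing homeomorphism of $\R$ fixing $0$. Following \cite[Section 1.1]{BM}, a flow on a closed $3$-manifold is \emph{pseudo-Anosov} if it has transverse stable and unstable foliations, saturated by orbits and with prongs of order at least $3$ along finitely many periodic orbits, such that the following hold, together with their time-reversed versions for unstable leaves.
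\begin{enumerate}[label=(PA\arabic*)]
\item\label{pa1} For each small $\eps>0$ there is $\delta>0$ such that, if $q$ is in the $\delta$-local stable leaf of $p$, then after a reparametrization their forward orbits stay $\eps$-close and are asymptotic.
\item\label{pa2} For each small $\eps>0$ there is $\delta>0$ such that, if $q$ is in the $\eps$-local stable leaf of $p$ but not in its $\eps$-local orbit, then for every reparametrization their backward orbits are at some time more than $\delta$ apart.
\end{enumerate}
The lift of such a flow to the universal cover is conjugate to the flow $\flow$ on $P\times\R$, where $P$ is the orbit space, a bifoliated plane \cite{FM01,BM}.

As in \cite[Definition 3.2]{BFM}, a flow on a possibly noncompact $3$-manifold is \emph{expansive} if its lifted orbits are properly embedded and, for some metric on the manifold and some $\delta>0$, two lifted orbits that stay $\delta$-close for all time after a reparametrization coincide. On a closed manifold this implies expansivity in the sense of \cite{BW72}. By the theorem of Inaba--Matsumoto \cite{IM90} and Paternain \cite{Pat93}, an expansive flow without fixed points on a closed $3$-manifold is pseudo-Anosov; see also \cite{BM}.

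\subsection{Proof of Theorem \ref{thm_expansive}}
Let $G$ be torsion-free with a spreading action. By Proposition~\ref{prop_saddle} it acts properly on $W_1$ and $W_2$. Fix an adapted cocycle $c$. The same proposition shows that a divergent sequence with $c\to+\infty$ contracts $\cF_1$ and expands $\cF_2$. The action on $P\times\R$ is proper, and hence free. Let $M$ be the quotient and $\pi\colon P\times\R\to P$ the projection.

A \emph{flow box} is a set $U=\Int B\times(t-1,t+1)$, where $B$ is a box. Call it \emph{$j$-fine} if the following holds for all $e\in U$ and $g\in G$. If $ge\in K_j\times[0,\infty)$, then the vertical plaque of $gB$ through $\pi(ge)$ has diameter less than $1/j$. If $ge\in K_j\times(-\infty,0]$, the same is true of the horizontal plaque.

\begin{claim}
For each $j$, every point $(x,t)$ lies in a $j$-fine flow box.
\end{claim}

\begin{proof}
Take boxes $B_n$ forming a neighborhood basis at $x$. Suppose the first condition fails for infinitely many of the flow boxes $\Int B_n\times(t-1,t+1)$, with witnesses $e_n$ and $g_n$. Since $\diam B_n\to0$, we have $g_n\to\infty$, so $(g_n,\pi e_n)$ is divergent. As $c(g_n,\pi e_n)\leq t+1$, the cocycle tends to $-\infty$. So the sequence contracts $\cF_2$, a contradiction. The second condition is symmetric.
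\end{proof}

For each $j$, cover $K_j\times[-j,j]$ by finitely many $j$-fine flow boxes, which we say have \emph{level} $j$. The translates of all these flow boxes form an invariant open cover. As in \cite[Section 3]{BFM}, multiply a Riemannian metric on $M$ by a large enough positive function that, for some $\delta>0$, any two $\delta$-close points of $P\times\R$ lie in a common member of the cover.

\begin{claim}\label{claim_half}
If the lifted orbits over $x$ and $z$ stay $\delta$-close in forward time after a reparametrization, then $z\in\cF_1(x)$. If they do so in backward time, then $z\in\cF_2(x)$.
\end{claim}

\begin{proof}
By symmetry we consider forward time. There are $t_n,s_n\to+\infty$ and $g_n\in G$ such that $g_n(x,t_n)$ and $g_n(z,s_n)$ lie in one of the chosen flow boxes, with base $B_n$ say.

Along a subsequence, the vertical plaques of $g_n^{-1}B_n$ through $x$ and $z$ have diameters tending to $0$. If the levels are unbounded, this follows from fineness. Otherwise we may take the flow box to be independent of $n$. Then $(g_n,x)$ and $(g_n,z)$ are divergent with $c\to+\infty$, so their inverses contract $\cF_2$.

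Both of these plaques meet the central horizontal plaque of $g_n^{-1}B_n$. So there are $x_n\to x$ and $z_n\to z$ with $z_n\in\cF_1(x_n)$. Since $x$ and $z$ are interior to the single box $g_1^{-1}B_1$, it follows that $z\in\cF_1(x)$.
\end{proof}

Since $\cF_1(x)\cap\cF_2(x)=\{x\}$, the flow is expansive. If $M$ is compact, it is therefore pseudo-Anosov, with orbit space $P$. By \ref{pa1} and Claim~\ref{claim_half}, each stable leaf in $P$ lies in a horizontal leaf. Stable leaves contain properly embedded lines, and any two such lines in one horizontal leaf intersect. So each horizontal leaf is a single stable leaf. Likewise, the vertical leaves are the unstable leaves. \qed

\begin{proof}[Proof of Corollary \ref{cor_MT}]
By Theorems~\ref{thm_conditions}\ref{s3} and~\ref{thm_expansive}, it suffices to verify Proposition~\ref{prop_compact}(iii). As in \cite{MT}, we use towers of rectangles. Given $x$, the finite rectangle condition provides rectangles $T_k=g_k^{-1}R_k$ containing $x$, for $k\in\Z$. Here $R_k$ belongs to the finite family, $T_{k+1}$ is below $T_k$, and $g_{k+1}g_k^{-1}$ lies in a finite set independent of $x$.

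The $T_k$ are distinct, so $(g_k,x)$ is divergent in both directions. For $k\geq0$, the rectangle $T_k$ contains the horizontal plaque of $T_0$ through $x$, whose images under $g_k$ are therefore bounded. So $(g_k,x)$ contracts $\cF_1$ as $k\to+\infty$. In the same way it contracts $\cF_2$, and hence expands $\cF_1$, as $k\to-\infty$.
\end{proof}

\subsection{The action on the orbit space of a flow}
The next lemma is the usual compactness argument for uniform contraction in expansive systems, written in the plane. We will use it again in Section~\ref{sec_product}.

\begin{lemma}\label{lem_uniform}
Let $c$ be a cocycle for which the action \eqref{eq_action} is proper, and let $Q\subset P\times\R$ be a compact set meeting every $G$-orbit. Suppose some divergent sequence with $c\to+\infty$ does not contract $\cF_i$. Then for every $\eps>0$ there are $(x,y)\in W_i$, $s\in\R$ and elements $\gamma_0=1,\gamma_1,\gamma_2,\ldots$ with
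\[ \gamma_j(x,s-j)\in Q\quad\text{and}\quad|\gamma_jx,\gamma_jy|\leq\eps\qquad\text{for all }j\geq0. \]
\end{lemma}

\begin{proof}
Suppose that for some $\eps$ there are no such data. For $x\in P$ and $k\geq0$, choose $g_k^x$ with $g_k^x(x,k)\in Q$. For $y\in\cF_i(x)$, put $\ell_k(x,y)=|g_k^xx,g_k^xy|$.

(A) \emph{If $m_n\to\infty$ and $\ell_k(x_n,y_n)\leq\eps$ for $0\leq k\leq m_n$, then $\ell_{m_n}(x_n,y_n)\to0$.} Otherwise, along a subsequence, the images of $(x_n,m_n)$ and $(x_n,y_n)$ under $g_{m_n}^{x_n}$ converge to some $(x,s)\in Q$ and $(x,y)\in W_i$. For fixed $j$, the element $g^{x_n}_{m_n-j}(g^{x_n}_{m_n})^{-1}$ takes a point of $\flow^{-j}Q$ into $Q$, so it lies in a finite set. By a diagonal argument we may assume that it is eventually equal to some $\gamma_j$. These are the excluded data.

(B) \emph{For each compact $K$ there is $\eta>0$ such that $\ell_k(x,y)\leq\eps$ for all $k\geq0$ whenever $x\in K$ and $|x,y|\leq\eta$.} Otherwise there are $x_n\in K$, $y_n$ and $k_n$ with $|x_n,y_n|\to0$ and $\ell_{k_n}(x_n,y_n)>\eps$. Move $y_n$ towards $x_n$ until $\max_{k\leq k_n}\ell_k(x_n,y_n)=\eps$, and let $m_n$ attain the maximum. For bounded $k$ the elements $g_k^{x_n}$ lie in a finite set, so $m_n\to\infty$. This contradicts (A).

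Now let $(h_n,x_n)$ be divergent with $c\to+\infty$, and let $[x_n,y_n]$ be arcs of $\cF_i$ in a compact set $K$. Suppose first that $|x_n,y_n|\leq\eta$. Put $m_n=\lfloor c(h_n,x_n)\rfloor$. By properness $h_n(g_{m_n}^{x_n})^{-1}$ takes finitely many values, so (A) and (B) give $|h_nx_n,h_ny_n|\to0$. By properness again, $|c(h_n,\cdot)|\to\infty$ uniformly on the connected sets $[x_n,y_n]$. So $(h_n,y_n)$ is also divergent with $c\to+\infty$.

In general, cut $[x_n,y_n]$ into boundedly many arcs of diameter at most $\eta$, using Lemma~\ref{lem_pairs}, and apply this to each in turn. We conclude that every such sequence contracts $\cF_i$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop_converse}
An action that comes from a pseudo-Anosov flow on a closed $3$-manifold is spreading, and is proper and cocompact on $W_1$ and $W_2$.
\end{proposition}

\begin{proof}
The deck group acts on $P\times\R$ by \eqref{eq_action} for some cocycle $c$, properly and cocompactly. Fix $Q$ as in Lemma~\ref{lem_uniform}. Suppose some divergent sequence with $c\to+\infty$ does not contract $\cF_1$, and take the data given by that lemma for a small $\eps$. Put
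\[ s_j=s-j+c(\gamma_j,y)-c(\gamma_j,x), \]
so that $\gamma_j(y,s_j)$ and $\gamma_j(x,s-j)$ have the same $\R$-coordinate. The elements $f_j=\gamma_{j+1}\gamma_j^{-1}$ lie in a finite set independent of $\eps$. Hence
\[ s_j-s_{j+1}=1+c(f_j,\gamma_jx)-c(f_j,\gamma_jy) \]
tends to $1$ as $\eps\to0$, uniformly in $j$. Match the time interval $[s-j-1,s-j]$ over $x$ affinely with the interval $[s_{j+1},s_j]$ over $y$. Applying $\gamma_j$ to the $j$th pair of intervals, we see that the backward orbits of $(x,s)$ and $(y,s)$ stay as close as we like if $\eps$ is small enough. These points are on distinct lifted orbits, and are joined by the small arc $[x,y]\times\{s\}$ in a stable leaf. This contradicts \ref{pa2}.

So divergent sequences with $c\to+\infty$ contract $\cF_1$. By symmetry, those with $c\to-\infty$ contract $\cF_2$. By Proposition~\ref{prop_saddle} the action is spreading, and proper on both spaces of pairs. Moreover $c$ is adapted for $\cF_1$ and $-c$ is adapted for $\cF_2$, so Proposition~\ref{prop_compact} gives cocompactness on both.
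\end{proof}

\section{Infinite product regions and proof of Theorem \ref{thm_main}}\label{sec_product}

It remains to understand actions that are proper and cocompact on $W_1$ when $P$ may have product regions.

\begin{proposition}\label{prop_wandering}
Let $G$ be a torsion-free group acting properly and cocompactly on $W_1$. If the action is not spreading, then some $\cF_1$-infinite product region consists of wandering points.
\end{proposition}

We assume these hypotheses until the proposition is proved. Fix an adapted cocycle $c$. Unless another foliation is named, contraction refers to $\cF_1$. Call a horizontal leaf \emph{periodic} if its stabilizer is nontrivial.

\begin{lemma}\label{lem_periodic}
Singular horizontal leaves are periodic. Each periodic leaf $L$ contains a point $p$, singular if $L$ is, that is fixed by an element $\gamma$ for which $(\gamma^k,p)$ contracts.
\end{lemma}

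\begin{proof}
An itinerary at a singular point takes it to finitely many points, so its stabilizer is nontrivial.

Suppose that $h\neq1$ preserves a nonsingular leaf $L$ and has no fixed point on it. Let $x\in L$, so that $|x,h^{\pm n}x|\to\infty$. By cocompactness there are $g_n$ such that, along a subsequence, $g_n(x,h^nx)\to(y,y')\in W_1$. Both $(g_n,x)$ and $(g_nh^n,x)$ take longer and longer arcs at $x$ to bounded ones, so both contract. Hence $g_n(hx,h^{n+1}x)\to(y,y')$ as well. By properness, $g_nhg_n^{-1}$ is constant along a subsequence and fixes $(y,y')$. It therefore has finite order, a contradiction.

So in each case some $\gamma\neq1$ fixes a point $p$ of the required kind. Now $(\gamma^k,p)$ is divergent and $c(\gamma^k,p)=k\,c(\gamma,p)$. So $c(\gamma,p)\neq0$, and we replace $\gamma$ by its inverse if necessary.
\end{proof}

Call a nondegenerate compact vertical arc $J$ \emph{trapped} if $\bigcup h_nJ$ is bounded for every contracting sequence $(h_n,x_n)$ with $x_n\in J$. Translates and nondegenerate subarcs of trapped arcs are trapped. By Lemma~\ref{lem_compare}, $J$ is trapped as soon as $\bigcup g_kJ$ is bounded for one itinerary $(g_k)$ at one point of $J$. This has two consequences. An arc that is the union of two intersecting trapped arcs is trapped. And if one vertical plaque of a rectangle is trapped, then all are, because an itinerary shrinks the horizontal plaques uniformly by Corollary~\ref{cor_connected}.

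Note also that if $z$ is not wandering, there is a divergent sequence $(h_n,z_n)$ with $z_n\to z$ and $h_nz_n\to z$. Passing to a subsequence and possibly to inverses, we may assume that it contracts. We call it a \emph{return sequence} at $z$.

\begin{proof}[Proof of Proposition \ref{prop_wandering}]
By Proposition~\ref{prop_saddle}, some divergent sequence with $c\to-\infty$ does not contract $\cF_2$. Apply Lemma~\ref{lem_uniform} to $-c$ and $\cF_2$. The resulting sequence $(\gamma_j)$ is an itinerary at $x$ that keeps the vertical arc $[x,y]$ bounded. So trapped arcs exist. We distinguish two cases.

\smallskip
\emph{Case 1: some trapped arc meets a periodic leaf $L$.} Take $p$ and $\gamma$ from Lemma~\ref{lem_periodic}, and replace $\gamma$ by a power preserving each leaf direction at $p$. Shortening the trapped arc and sliding it along $L$, we obtain a trapped arc with endpoint $p$ and no singular point except possibly $p$. Its images under $\gamma^k$, $k\geq0$, are nested and bounded. The closure of their union is a compact arc $J$ with endpoint $p$, with no singular point in its interior, and with $\gamma J\subset J$.

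Let $R$ be a rectangle with vertical side $J$, and let $r$ be the ray of $L$ from $p$ containing a horizontal side of $R$. Since $\gamma$ moves the points of $r$ towards $p$, we have $\gamma R\subset R$. Let $S$ be the union of the horizontal plaques through $J$ of the increasing rectangles $\gamma^{-k}R$. By Corollary~\ref{cor_connected}, $(\gamma^k,u_k)$ contracts for every choice of $u_k\in J$. So the horizontal rays of $S$ are unbounded, and $S$ is an infinite product region by Observation~\ref{obs_strip}. For the same reason, the forward $\gamma$-iterates of a compact subset of $S$ are bounded and accumulate only on $J$.

Suppose some $z\in\Int S$ has a return sequence $(h_n,z_n)$. Apply Lemma~\ref{lem_compare} to $(\gamma^k)$ and a subrectangle of $S$ containing $J$ and a neighborhood of $z$. Along a subsequence, $h_n=f\gamma^{m_n}$ with $m_n\to\infty$. Hence $f^{-1}z=\lim\gamma^{m_n}z_n\in J$. It follows that $(\gamma^kf^{-1},z)$ is divergent and contracts. By Lemma~\ref{lem_compare} again, there is $f'\in G$ with $\gamma^kf^{-1}\in f'\langle\gamma\rangle$ for infinitely many $k$. Comparing two such values of $k$ gives
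\[ f\gamma^af^{-1}=\gamma^b\qquad\text{for some }a,b\neq0. \]
Thus $\gamma^b$ preserves $f\cF_2(p)=\cF_2(z)$, and so fixes the point $\cF_2(z)\cap r\neq p$. This is impossible. Every point of $\Int S$ is therefore wandering, and $\Int S$ contains an infinite product region.

\smallskip
\emph{Case 2: no trapped arc meets a periodic leaf.} In particular, no trapped arc meets a singular horizontal leaf.

Let $J$ be trapped, $u\in J$, and $A\subset\cF_1(u)$ a compact arc. We claim that some rectangle contains $A$ and has $J$ as a vertical plaque. Let $(g_k)$ be an itinerary at $u$. Along a subsequence, $g_kJ$ converges to a vertical arc or a point, which is interior to some box $B$. For large $k$ the arc $g_kJ$ lies in $B$ and avoids singular horizontal leaves, so the horizontal plaques of $B$ through it form a rectangle. This rectangle contains $g_kA$ for large $k$, by contraction. Its preimage under $g_k$ is as claimed.

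Fix a trapped arc, and let $I$ be the union of the interiors of all trapped arcs containing it. This is an open interval in a vertical leaf, and its nondegenerate compact subarcs are trapped. Let $\Omega=\cF_1(I)$, and let $L$ be a horizontal leaf in $\Omega$. By the claim, $\Omega$ is an open set isomorphic to $L\times I$ with its product foliations, and its nondegenerate compact vertical arcs are trapped. Conversely, a trapped arc meeting $\Omega$ has its interior in $\Omega$: slide it to the leaf containing $I$ by the claim, and use the definition of $I$. It follows that $h\Omega=\Omega$ whenever $h\Omega\cap\Omega\neq\emptyset$.

The stabilizer $H$ of $\Omega$ acts on each of the factors $L$ and $I$. The action on $I$ is free, since $\Omega$ contains no periodic leaf. By H\"older's theorem (see \cite{Nav11}), a group acting freely on a line is abelian. So $H$ is abelian.

If $(h_n,z_n)$ is a return sequence at $z=(y,u)\in L\times I$, then $h_n\in H$ for large $n$, and the action of $h_n$ on $L$ converges to the constant $y$ uniformly on compact sets. Suppose two nonwandering points of $\Omega$ had different first coordinates $y$ and $y'$. Take disjoint compact neighborhoods $N$ and $N'$ of them in $L$. There are $h,h'\in H$ with $h(N\cup N')\subset N$ and $h'(N\cup N')\subset N'$. Then $hh'y\neq h'hy$, a contradiction.

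So the nonwandering points of $\Omega$ lie on at most one vertical leaf. The product of a ray of $L$ avoiding that leaf with a compact subinterval of $I$ is an infinite product region, by Observation~\ref{obs_strip}, and it consists of wandering points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume \ref{m1}. Proposition~\ref{prop_converse} gives \ref{m2}, cocompactness on $W_2$, and the spreading property. The manifold is closed and aspherical, so $H^3(G;\Z/2)\neq0$ and \ref{m4} holds. If the orbit space has an infinite product region, then the flow is orbit equivalent to the suspension of a hyperbolic toral automorphism (\cite{Fen98}; see also \cite{BM}). Periodic orbits are then dense, so no point of $P$ wanders. This gives \ref{m3}.

Conversely, each of \ref{m2}, \ref{m3} and \ref{m4} implies that the action is spreading, by Theorem~\ref{thm_conditions}\ref{s2}, by Proposition~\ref{prop_wandering} and by hypothesis, respectively. By Theorem~\ref{thm_expansive}, it remains to see that $M=(P\times\R)/G$ is compact. In the first two cases this follows from Theorem~\ref{thm_flow}. In the last, recall that a noncompact connected $3$-manifold is homotopy equivalent to a $2$-complex. As $M$ is aspherical, noncompactness would force $G$ to have cohomological dimension at most $2$.
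\end{proof}

Finally, a Denjoy blow-up shows that proper discontinuity and cocompactness on $W_1$ alone are not enough. It is a planar version of the classical derived-from-Anosov construction.

\begin{example}\label{ex_blowup}
Let $A\in\mathrm{SL}_2(\Z)$ have trace greater than $2$. In eigencoordinates, $G=\Z^2\rtimes_A\Z$ acts on $\R\times\R$ by a product of two affine actions. This action comes from the suspension of $A$, so it is proper and cocompact on $W_1$.

In the second factor, replace each point of the orbit of $0$ by a closed interval, with finite total length, and extend the action by increasing affine maps between these intervals. We get a new action on a trivially bifoliated plane. Collapsing the intervals induces a proper equivariant surjection from its space $W_1$ to the original one. So the new action is also proper and cocompact on $W_1$. However, $A$ now fixes a vertical arc pointwise. The action on $W_2$ is not proper, and by Theorem~\ref{thm_main} the action does not come from a pseudo-Anosov flow.
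\end{example}

\begin{thebibliography}{BWZ24}

\bibitem[Bar95]{Bar95} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[BFM25]{BFM} T.~Barthelm\'e, S.~Fenley and K.~Mann, \emph{Reconstructing flows from the orbit space}, arXiv:2509.01594.

\bibitem[BI26]{BI} F.~B\'eguin and I.~Iakovoglou, \emph{From Markovian actions to Anosov flows}, arXiv:2607.25604.

\bibitem[BM25]{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BW72]{BW72} R.~Bowen and P.~Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem[BWZ24]{BWZ} H.~Baik, C.~Wu and B.~Zhao, \emph{Reconstruction of Anosov flows from infinity}, arXiv:2407.07634.

\bibitem[Fen94]{Fen94} S.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994), 79--115.

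\bibitem[Fen98]{Fen98} S.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. \textbf{73} (1998), 259--297.

\bibitem[FM01]{FM01} S.~Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem[GM87]{GM87} F.~Gehring and G.~Martin, \emph{Discrete quasiconformal groups I}, Proc. London Math. Soc. \textbf{55} (1987), 331--358.

\bibitem[IM90]{IM90} T.~Inaba and S.~Matsumoto, \emph{Nonsingular expansive flows on 3-manifolds and foliations with circle prong singularities}, Japan. J. Math. \textbf{16} (1990), 329--340.

\bibitem[Min05]{Min05} I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. \textbf{9} (2005), 403--482.

\bibitem[MT26]{MT} K.~Mann and S.~J.~Taylor, \emph{A characterization of pseudo-Anosov orbit spaces via bifoliated planes}, arXiv:2606.16588.

\bibitem[Nav11]{Nav11} A.~Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

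\bibitem[Nek11]{Nek} V.~Nekrashevych, \emph{Hyperbolic groupoids and duality}, arXiv:1101.5603.

\bibitem[Pat93]{Pat93} M.~Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 179--199.

\bibitem[Thu97]{Thu97} W.~Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\end{thebibliography}

\end{document}
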